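# The sceptical likelihood ratio: optimal evidence for replication success without a prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many measures of replication success exist, and they are usually compared by listing their properties. We instead look for the best one. A measure is called valid if its expectation is at most one whenever either true effect is absent or the two disagree in sign. In the normal model we prove that the maximised likelihood ratio for a common effect becomes valid after multiplication by an explicit constant between $1/\sqrt2$ and $1$. At every common effect size, the resulting measure is within a factor $4.7$, in geometric mean, of every valid competitor, even one tailored to the true effect. For studies of unequal precision it is exactly minimax, and all minimax measures agree with it asymptotically. In contrast, every valid calibration of the two-trials rule or the sceptical $p$-value loses an unbounded factor. The validity theorem covers any number of studies and any scale-free definition of success. Versions with absolute constants hold in all regular one-parameter exponential families, at all sample sizes.

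## 1 Introduction

A successful replication is commonly expected to meet two requirements. Each study should indicate an effect, and their estimates should be compatible. The two-trials rule examines only the first requirement, and the $Q$-test only the second (Hedges and Schauer, 2019). The replication Bayes factor (Verhagen and Wagenmakers, 2014), the sceptical $p$-value (Held, 2020) and the sceptical Bayes factor (Pawel and Held, 2022) strike different compromises.

Pawel and Held (2022) showed that their measure responds to both requirements and escapes several paradoxes. Such properties do not tell us how strongly incompatibility ought to be penalised, or whether another measure would extract more evidence from the same data. This paper answers both questions.

We consider all statistics whose expectation is at most one under every form of replication failure. These are the *e-values* for that hypothesis (Vovk and Wang, 2021), and we compare them by their expected logarithm (Grünwald et al., 2024). For a single normal estimate this comparison has no winner. The maximised likelihood ratio has infinite null expectation, so a prior is needed, and each prior falls arbitrarily far behind another at some effect size. This is one form of the Jeffreys–Lindley paradox. Our main finding is that the obstacle disappears when the claim concerns two studies. One closed-form statistic is then nearly optimal at all effect sizes simultaneously.

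Several lines of work are related. Our null hypothesis is a directional partial conjunction hypothesis (Benjamini and Heller, 2008), which includes the null behind the partial type I error rate of Micheloud et al. (2023). Maximising power against such hypotheses leads to counterintuitive tests (Berger, 1989; Perlman and Wu, 1999; Miller et al., 2024). For a *given* prior, a log-optimal e-value exists (Grünwald et al., 2024; Larsson et al., 2025), but it depends on that prior and is seldom explicit.

Normalising a maximised likelihood goes back to Shtarkov (1987). Doing so with the help of other data is the idea of conditional normalised maximum likelihood (Grünwald, 2007; see also Bickel, 2010). Hao and Grünwald (2024) showed that conditioning gives asymptotically optimal e-values without a prior when null and alternative are exponential families sharing a sufficient statistic. The null considered here is not of that type, being a union of infinitely many lines. We show that only the line closest to the alternative has to be paid for.

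Section 2 derives the measure and Section 3 establishes its optimality. Section 4 treats non-normal models and sequential replications. Section 5 gives examples and Section 6 discusses limitations. Proofs are in the appendices.

### Notation and assumptions

Let $\hat\theta_i\sim\mathrm N(\theta_i,\sigma_i^2)$, $i=1,\dots,k$, be independent estimates with known variances, $k\ge2$. The vector $z$ of $z$-values $z_i=\hat\theta_i/\sigma_i$ has distribution $\mathrm N(\mu,I_k)$ with $\mu_i=\theta_i/\sigma_i$. Let $u$ be the unit vector proportional to $(1/\sigma_1,\dots,1/\sigma_k)$. Then $u^\top z$ is the pooled $z$-value, and
$$Q=\|z\|^2-(u^\top z)^2$$
is Cochran's statistic. We write $\phi$ for the standard normal density in any dimension and $\Phi$ for the univariate distribution function.

For an original study $o$ and a replication $r$, put $c=\sigma_o^2/\sigma_r^2$ and $d=\hat\theta_r/\hat\theta_o$. In this case
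$$Q=\frac{(\hat\theta_o-\hat\theta_r)^2}{\sigma_o^2+\sigma_r^2}=\frac{z_o^2(1-d)^2}{1+1/c}.$$

Large values of a measure $E$ indicate success, so $1/E$ is on the scale used by Pawel and Held. *Success at level* $\gamma\in(0,1)$ means $E\ge1/\gamma$.

## 2 Likelihood assessment of replication success

### 2.1 The advocate and the sceptic

The advocate maintains that all studies share one effect, so $\mu=tu$ for some $t\in\mathbb R$. The sceptic maintains that $\mu$ lies in a set $S$ of failures. For two studies our default is
$$S=\{\mu:\ \theta_o\theta_r\le0\}.\tag{1}$$

In general we assume only that $S$ is a closed union of lines through the origin. In other words, failure does not depend on the unit or orientation of the effect scale. Define
$$b=\max\{u^\top f:\ f\in S,\ \|f\|=1\},$$
the cosine of the smallest angle between the two positions. We assume $0<b<1$.

A statistic $E\ge0$ is **valid** if $\mathbb E_\mu E\le1$ for all $\mu\in S$. A Bayes factor against a point null has this property under that null. Here it is demanded under every explanation available to the sceptic.

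### 2.2 The sceptical likelihood ratio

Let $D$ be the Euclidean distance from $z$ to $S$. If both parties choose their best-fitting parameter, the likelihood ratio is $G=\exp\{(D^2-Q)/2\}$. We define the *sceptical likelihood ratio* as
$$\mathrm{LR_S}=b\,\exp\{(D^2-Q)/2\}.\tag{2}$$

**Theorem 1 (validity).** *For every $k$ and every $S$ as above, $\mathrm{LR_S}$ is valid. For the hypothesis (1), moreover, $\mathbb E(\mathrm{LR_S}\mid z_o)\le1$ if $\theta_r=0$, and $\mathbb E(\mathrm{LR_S}\mid z_r)\le1$ if $\theta_o=0$.*

If $S$ is the single line $\theta_r=0$, then (2) is the reciprocal of the replication Bayes factor. Treating each line of a larger $S$ separately would replace $b$ with the *smallest* absolute cosine, which is zero for (1). Theorem 1 says that the *largest* may be used (Appendix A).

> **Box 1: The sceptical likelihood ratio for two studies.**
>
> 1. **Evidence.** Set $D=\min(|z_o|,|z_r|)$ if the estimates have the same sign, and $D=0$ otherwise.
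> 2. **Compatibility.** Compute the $Q$-statistic.
> 3. **Combination.** Report
> $$\mathrm{LR_S}=\sqrt{\frac{\max(1,c)}{1+c}}\ \exp\left(\frac{D^2-Q}{2}\right).$$

### 2.3 Other definitions of success

Suppose success requires more than a fraction $\delta\in[0,1)$ of the original effect to be retained. Then $S=\{\theta_o(\theta_r-\delta\theta_o)\le0\}$. We have $D=0$ for $d\le\delta$, and otherwise
$$D=\min\left\{|z_o|,\ \frac{|\hat\theta_r-\delta\hat\theta_o|}{\sqrt{\sigma_r^2+\delta^2\sigma_o^2}}\right\}.\tag{3}$$
The constant is $b=\max\{\sqrt c,\ (1+c\delta)/\sqrt{1+c\delta^2}\}/\sqrt{1+c}$.

Suppose instead that success requires at least two of $k$ studies to have effects in the same direction. Then
$$\mathrm{LR_S}=\big(\max_i u_i\big)\exp\Big[\tfrac12\Big\{(u^\top z)^2-\big(\max_i z_i\big)_+^2-\big(\min_i z_i\big)_-^2\Big\}\Big],\tag{4}$$
where the subscripts denote positive and negative parts.

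## 3 Properties

### 3.1 Optimality at every effect size

The first result compares $\mathrm{LR_S}$ with all valid measures. A competitor may have been designed with knowledge of the true parameter.

**Theorem 2 (uniform optimality).** *Suppose $S$ is a union of $J$ closed convex sets. For every valid $E$ and every $\mu\in\mathbb R^k$,*
$$\mathbb E_\mu\log\frac{E}{\mathrm{LR_S}}\le\log\frac Jb+\frac12\,\mathbb E_\mu Q.$$
*In particular, for the hypothesis (1), every $c$ and every common effect $\theta_o=\theta_r$,*
$$\exp\left\{\mathbb E\log\frac{E}{\mathrm{LR_S}}\right\}\le2\sqrt{2e}<4.7.$$

The proof is in Appendix B. No choice of prior can therefore improve on Box 1 by more than this factor, whereas the evidence itself grows exponentially with the sample sizes. If the two true effects differ, the bound on the logarithmic scale increases by $(\theta_o-\theta_r)^2/\{2(\sigma_o^2+\sigma_r^2)\}$.

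### 3.2 Exact minimaxity and uniqueness

We next ask whether even a constant improvement can be sustained across effect sizes. Say that a design has *multiplicity* $\nu$ if there are distinct unit vectors $w_1,\dots,w_\nu\in S$ with $u^\top w_j=b$ such that
$$D^2=\|z\|^2-\max_j(w_j^\top z)^2$$
on an open cone containing $u$. For (1) we have $\nu=1$ if $c\ne1$, and $\nu=2$ if $c=1$. For (4), $\nu$ is the number of studies tied for the highest precision.

Let $\mathbb P_T$ and $\mathbb E_T$ refer to the distribution of $z$ when $\mu=tu$ and $t$ is uniform on $[0,T]$.

**Theorem 3 (sharpness and uniqueness).** *For a design of multiplicity $\nu$, every valid $E$ satisfies*
$$\limsup_{T\to\infty}\ \mathbb E_T\log\frac{E}{\mathrm{LR_S}}\le\log\nu.$$
*If $\nu=1$ and this expectation tends to zero, then $E/\mathrm{LR_S}\to1$ in $\mathbb P_T$-probability.*

The proof is in Appendix C. To interpret the result, note that $\exp(D^2/2)$ is the largest likelihood ratio that any hypothesis can attain against the sceptic's best fit. It is the analogue of the bound of Edwards et al. (1963). Define the *regret* of a measure as its largest expected shortfall from this bound,
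$$\mathcal R(E)=\sup_{t\in\mathbb R}\mathbb E_{tu}\big(D^2/2-\log E\big).$$

**Corollary.** *If $\nu=1$, then*
$$\min_{E\ \mathrm{valid}}\mathcal R(E)=\mathcal R(\mathrm{LR_S})=\log\frac1b+\frac{k-1}{2}.$$
*Every minimiser satisfies $E/\mathrm{LR_S}\to1$ in $\mathbb P_T$-probability. The constant $b$ in Theorem 1 cannot be increased.*

Indeed, the expected shortfall of $\mathrm{LR_S}$ equals the stated value at every $t$. So $\mathcal R(E)\le\mathcal R(\mathrm{LR_S})-\varepsilon$ implies $\mathbb E_T\log(E/\mathrm{LR_S})\ge\varepsilon$ for all $T$. Theorem 3 excludes $\varepsilon>0$ and gives the convergence for $\varepsilon=0$.

This determines how evidence should be traded against compatibility. One unit of $Q$ cancels one unit of the smaller squared $z$-value.

### 3.3 Comparison with other methods

For the rest of Section 3 we use the hypothesis (1).

**The two-trials rule and the sceptical $p$-value.** Call a measure *monotone* if it is non-decreasing in each of $z_o$ and $z_r$ on $(0,\infty)^2$. This covers every non-increasing function of the larger $p$-value. It also covers every non-increasing function of the sceptical $p$-value. The squared $z$-value of the latter is the root $x\in(0,\min\{z_o^2,z_r^2\})$ of $(z_o^2/x-1)(z_r^2/x-1)=c$, which increases in both arguments.

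**Theorem 4 (the cost of monotonicity).** *For every $c$, every valid monotone $E$ satisfies $E/\mathrm{LR_S}=O(1/T)$ in $\mathbb P_T$-probability.*

The proof is in Appendix D. The loss is at least of the order of the $z$-values, that is, of the square root of the sample size. A measure with bounded regret must therefore sometimes *decrease* when one study becomes more significant. The penalty for incompatibility, which Pawel and Held treat as a desirable feature, is forced by optimality.

**The replication Bayes factor.** We have $1/\mathrm{BF_R}=(1+c)^{-1/2}\exp\{(z_r^2-Q)/2\}$. This is not valid, because its expectation diverges when $\theta_o=0$ and $\theta_r\to\infty$. If the signs agree and $|z_r|\le|z_o|$, then
$$\mathrm{LR_S}=\sqrt{\max(1,c)}\,\big/\,\mathrm{BF_R}.\tag{5}$$
In this region $\mathrm{LR_S}$ reports at least as much evidence, although it guards against a much larger null hypothesis.

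**The sceptical Bayes factor.** Let $c=1$ and $\sqrt2-1<d\le1$. Pawel and Held (2022, Section 3.4) obtain, as $|z_o|\to\infty$,
$$\log\frac1{\mathrm{BF_S}}=\frac{z_o^2(d^2+2d-1)}{4(1+d^2)}+O(\log z_o^2).$$
Box 1 gives $\log\mathrm{LR_S}=z_o^2(d^2+2d-1)/4-\frac12\log2$. Both leading terms vanish at $d=\sqrt2-1$, so the two measures tolerate the same limiting shrinkage. However, $\log\mathrm{LR_S}$ grows $1+d^2$ times as fast, which is twice as fast for a perfect replication.

### 3.4 Paradoxes

Estimates of opposite sign give $\mathrm{LR_S}<1$, so the replication paradox cannot occur. Success at level $\gamma$ requires $D^2-Q\ge2\log(1/\gamma)$, and hence
$$d>\frac1{1+\sqrt{1+c}}\qquad\text{and}\qquad(1-d)^2\le\Big(1+\frac1c\Big)\Big\{1-\frac{2\log(1/\gamma)}{z_o^2}\Big\}.$$
The first inequality keeps $d$ away from zero as $|z_o|\to\infty$ with $c$ fixed. The second does so as $c\to\infty$ with $z_o$ fixed. Thus neither of the shrinkage paradoxes of Pawel and Held arises. With the margin version (3), success implies $d>\delta$ even if both quantities grow together.

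### 3.5 Frequentist properties

By Markov's inequality, the probability of success at level $\gamma$ is at most $\gamma$ throughout $S$. If both effects are zero, it is at most
$$2\big\{1-\Phi\big(\sqrt{2\log(1/\gamma)}\big)\big\}^2\le\gamma^2/2.$$
If $\theta_r=0$, the bound $\gamma$ holds conditionally on the original result. It then survives arbitrary publication bias in the original study, and any choice of $c$ based on that study.

## 4 Extension to non-normal models

Theorem 1 rests on Gaussian algebra, but the phenomenon is more general. Consider an exponential family
$$P_\theta(\mathrm dx)=\exp\{\theta x-K(\theta)\}\,P_0(\mathrm dx)$$
with open natural parameter space $\Theta\ni0$. We take $P_0$ non-degenerate and, without loss of generality, centred. Examples are the normal, Bernoulli, Poisson and gamma scale families.

The studies consist of $n_o$ and $n_r$ independent observations from $P_{\theta_o}$ and $P_{\theta_r}$. Their means are $\bar x_o$ and $\bar x_r$, and the pooled mean is $\bar x$. The claim is a positive effect, so validity now refers to the hypothesis $\min(\theta_o,\theta_r)\le0$. Put $I(x)=\sup_{\theta\ge0}\{\theta x-K(\theta)\}$. Maximising over non-negative effects gives the likelihood ratio
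$$G_+=\exp\big[(n_o+n_r)I(\bar x)-\max\{n_oI(\bar x_o),\,n_rI(\bar x_r)\}\big].$$

**Theorem 5 (absolute constants).** *The following hold in every such family.*

*(a) For all fixed $n_o,n_r\ge1$, the measure $G_+/4$ is valid.*

*(b) Let $n_r\ge n_o$ be a finite stopping time, which may depend on the original data and on the accumulating replication data. Then $G_+/5$ is valid.*

*(c) For fixed sample sizes, every valid $E$ and every common effect $\theta>0$,*
$$\mathbb E_{\theta,\theta}\log(E/G_+)\le1+3\log2.$$

The proof is in Appendix E. By (a) and (c), $G_+/4$ is optimal up to a factor that depends on neither the family, the effect nor the sample sizes. By (b), the replication may be monitored indefinitely once it is as large as the original, and no iterated-logarithm correction is needed.

If the direction is not fixed in advance, average the measure with its counterpart for negative effects. The average is valid for $\theta_o\theta_r\le0$.

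## 5 Application

Table 1 shows six study pairs from the Social Sciences Replication Project (Camerer et al., 2018). All columns but the last are taken from Table 1 of Pawel and Held (2022). The last is computed from their rounded entries, using (5) or recovering $z_o$ from the reported minimum Bayes factor. It is therefore approximate, and it treats $c$ as fixed.

**Table 1.** Evidence for replication success.

| Original study | $c$ | $d$ | $Q$ | $1/\mathrm{BF_S}$ | $1/\mathrm{BF_R}$ | $\mathrm{LR_S}$ |
|---|---|---|---|---|---|---|
| Gneezy et al. | 2.31 | 0.81 | 0.22 | 6.9 | 474 | 67 |
| Derex et al. | 1.29 | 0.65 | 1.14 | 8.5 | 31 | 35 |
| Kovacs et al. | 4.38 | 1.38 | 0.59 | 3.2 | >1000 | 7.9 |
| Balafoutas and Sutter | 3.48 | 0.52 | 1.02 | 1.6 | 3.9 | 7.3 |
| Janssen et al. | 0.65 | 0.48 | 3.51 | 1.6 | 1.6 | 1.6 |
| Rand et al. | 6.27 | 0.18 | 3.96 | undefined | 0.10 | 0.26 |

Like the sceptical Bayes factor, $\mathrm{LR_S}$ is limited by the modest original result of Kovacs et al. and by the incompatible estimates of Janssen et al. Where both studies are convincing and agree, it reports considerably more evidence. For Balafoutas and Sutter, the margin $\delta=1/2$ in (3) reduces it to about $0.6$. These data support an effect in both studies, but not the claim that more than half of it was retained.

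## 6 Discussion

Once validity and expected log evidence are accepted as criteria, little freedom remains in measuring replication success. The sceptical likelihood ratio is within a small factor of the best valid measure at every common effect size. For unequal precisions it is minimax, and asymptotically the only minimax measure.

These results have limits:

- They concern strength of evidence, not power at a fixed level. A test based on Markov's inequality is conservative.
- The uniform constants refer to a common effect. Under heterogeneity, Theorem 2 carries an additional term.
- Validity under $\theta_o=0$ presumes that the original estimate follows the stated model. Only the guarantee under $\theta_r=0$ is immune to selection.
- At $c=1$, Theorem 3 leaves a factor of two, and we have not determined the exact minimax regret.
- The constants in Theorem 5 are not claimed to be sharp.

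Sharp versions for vector-valued effects and for models with nuisance parameters remain open.

## References

Benjamini, Y. and Heller, R. (2008). Screening for partial conjunction hypotheses. *Biometrics*, 64, 1215–1222.

Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. *JASA*, 84, 192–199.

Bickel, D. R. (2010). Statistical inference optimized with respect to the observed sample for single or multiple comparisons. arXiv:1010.0694.

Camerer, C. F. et al. (2018). Evaluating the replicability of social science experiments in Nature and Science between 2010 and 2015. *Nature Human Behaviour*, 2, 637–644.

Edwards, W., Lindman, H. and Savage, L. J. (1963). Bayesian statistical inference for psychological research. *Psychological Review*, 70, 193–242.

Grünwald, P. (2007). *The Minimum Description Length Principle*. MIT Press.

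Grünwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. *JRSS B*, 86, 1091–1128.

Hao, Y. and Grünwald, P. (2024). E-values for exponential families: the general case. arXiv:2409.11134.

Hedges, L. V. and Schauer, J. M. (2019). More than one replication study is needed for unambiguous tests of replication. *Journal of Educational and Behavioral Statistics*, 44, 543–570.

Held, L. (2020). A new standard for the analysis and design of replication studies. *JRSS A*, 183, 431–448.

Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. *Annals of Statistics*, 53. arXiv:2402.18810.

Liang, F. and Barron, A. (2004). Exact minimax strategies for predictive density estimation, data compression, and model selection. *IEEE Transactions on Information Theory*, 50, 2708–2726.

Micheloud, C., Balabdaoui, F. and Held, L. (2023). Assessing replicability with the sceptical p-value: Type-I error control and sample size planning. *Statistica Neerlandica*, 77, 573–591.

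Miller, D. L., Molinari, F. and Stoye, J. (2024). Testing sign congruence between two parameters. cemmap working paper CWP14/24.

Pawel, S. and Held, L. (2022). The sceptical Bayes factor for the assessment of replication success. *JRSS B*, 84, 879–911. Section and table numbers refer to arXiv:2009.01520.

Perlman, M. D. and Wu, L. (1999). The Emperor's new tests. *Statistical Science*, 14, 355–369.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. *Annals of Mathematical Statistics*, 41, 1397–1409.

Shtarkov, Y. M. (1987). Universal sequential coding of single messages. *Problems of Information Transmission*, 23, 175–186.

Verhagen, J. and Wagenmakers, E.-J. (2014). Bayesian tests to quantify the result of a replication attempt. *Journal of Experimental Psychology: General*, 143, 1457–1475.

Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. *Annals of Statistics*, 49, 1736–1754.

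## Appendix A. Validity

Write $\mu=sf$ with $s\in\mathbb R$ and a unit vector $f\in S$. Choose a unit vector $w\in S$ with $u^\top w=b$. Put
$$a=u^\top f,\qquad\rho=f^\top w,\qquad\Delta=a^2+b^2-2ab\rho=\|bw-af\|^2.$$
Since $S=-S$, we have $|a|\le b$.

Both lines $\mathbb Rf$ and $\mathbb Rw$ lie in $S$. Hence, for every $\lambda\in[0,1]$,
$$2\log G\le(u^\top z)^2-(1-\lambda)(f^\top z)^2-\lambda(w^\top z)^2=\|z\|^2-z^\top M_\lambda z,\tag{6}$$
where
$$M_\lambda=N_\lambda+ff^\top,\qquad N_\lambda=I_k-uu^\top+\lambda(ww^\top-ff^\top).$$

By Sylvester's determinant identity, for all real $p,q$,
$$\det(I_k-uu^\top+p\,ff^\top+q\,ww^\top)=\det\begin{pmatrix}0&-a&-b\\pa&1+p&p\rho\\qb&q\rho&1+q\end{pmatrix}=pa^2+qb^2+pq\Delta.$$
It follows that
$$\det N_\lambda=\lambda(b^2-a^2-\lambda\Delta),\qquad\det M_\lambda=b^2-(1-\lambda)(b^2-a^2-\lambda\Delta).\tag{7}$$

If $f=\pm w$, take $\lambda=0$. Otherwise $\Delta>0$, and we take
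$$\lambda=\min\{1,\ (b^2-a^2)/\Delta\}.$$
In both cases (7) gives $\det M_\lambda=b^2$, and $\det N_{\lambda'}\ge0$ for all $\lambda'\in[0,\lambda]$.

We claim that $N_\lambda$ is positive semidefinite. Let $\lambda'\in[0,\lambda]$ with $\lambda'<1$. The matrix $N_{\lambda'}+uu^\top$ is positive definite, so by interlacing $N_{\lambda'}$ has at least $k-1$ positive eigenvalues. Its determinant is non-negative, so the remaining eigenvalue is non-negative too. This proves the claim if $\lambda<1$, and continuity gives the case $\lambda=1$.

Thus $M_\lambda\succeq ff^\top$, and $M_\lambda$ is invertible. Consequently it is positive definite and $f^\top M_\lambda^{-1}f\le1$. By (6),
$$\mathbb E_\mu G\le(2\pi)^{-k/2}\int\exp\Big(-\frac{z^\top M_\lambda z}2+sf^\top z-\frac{s^2}2\Big)\mathrm dz=\frac1b\exp\Big\{\frac{s^2}2\big(f^\top M_\lambda^{-1}f-1\big)\Big\}\le\frac1b.$$

For the conditional statement, let $k=2$, $\theta_r=0$ and $f=(1,0)^\top$. We may take $w=f$ or $w=(0,1)^\top$. In the latter case $\Delta=1$ and $\lambda=b^2-a^2$. In either case $\det N_\lambda=0$, and the $(2,2)$ entry of $N_\lambda$ equals $\det M_\lambda-\det N_\lambda=b^2$. Hence $z^\top N_\lambda z=b^2(z_r-\kappa z_o)^2$ for a constant $\kappa$, and (6) becomes
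$$\mathrm{LR_S}\cdot\phi(z_r)\le b\,\phi\{b(z_r-\kappa z_o)\}.$$
The right side integrates to one over $z_r$. The case $\theta_o=0$ is symmetric. This proves Theorem 1. ∎

## Appendix B. Uniform optimality

Let $S=C_1\cup\dots\cup C_J$ with each $C_j$ non-empty, closed and convex. Let $\pi_j$ be the projection of $\mu$ onto $C_j$, and put $h_j=\mu-\pi_j$. Every $y\in C_j$ satisfies $h_j^\top(y-\pi_j)\le0$. Therefore
$$\log\frac{\phi(z-\mu)}{\phi(z-\pi_j)}=h_j^\top(z-\pi_j)-\frac{\|h_j\|^2}2\le\|h_j\|\operatorname{dist}(z,C_j)-\frac{\|h_j\|^2}2\le\frac{\operatorname{dist}(z,C_j)^2}2.$$

Applying this to the set $C_j$ nearest to $z$ gives $\phi(z-\mu)e^{-D^2/2}\le\sum_j\phi(z-\pi_j)$. Validity at the points $\pi_j$ then yields
$$\mathbb E_\mu\big(E\,e^{-D^2/2}\big)\le J.$$
Since $E/\mathrm{LR_S}=E\,e^{-D^2/2}\cdot e^{Q/2}/b$, Jensen's inequality proves the general bound of Theorem 2. For (1) we have $J=2$ and $b\ge1/\sqrt2$, and $\mathbb EQ=1$ under a common effect. ∎

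## Appendix C. Sharpness and uniqueness

We use increasingly diffuse priors, a standard route to minimax lower bounds (see Liang and Barron, 2004). Let $q_T$ be the density of $\mathbb P_T$. Let $p_T$ be the density of $z$ when $\mu=tb\,w_j$, with $t$ uniform on $[0,T]$ and $j$ independent and uniform on $\{1,\dots,\nu\}$. Direct integration gives
$$q_T(z)=\frac{\sqrt{2\pi}}T\,\phi(z)\,\alpha\,e^{(u^\top z)^2/2},\qquad p_T(z)=\frac{\sqrt{2\pi}}{\nu bT}\,\phi(z)\sum_j\beta_j\,e^{(w_j^\top z)^2/2},$$
where
$$\alpha=\Phi(u^\top z)-\Phi(u^\top z-T),\qquad\beta_j=\Phi(w_j^\top z)-\Phi(w_j^\top z-bT).$$

Put $W=E\,p_T/q_T$. As $p_T$ is a mixture over $S$, we have $\mathbb E_TW\le1$. Moreover $E/\mathrm{LR_S}=WR$, where
$$R=\frac{\nu\,\alpha\,e^{(\|z\|^2-D^2)/2}}{\sum_j\beta_j\,e^{(w_j^\top z)^2/2}}.$$
Let $\xi=\{\|z\|^2-D^2-\max_j(w_j^\top z)^2\}/2\ge0$. Then
$$\log R\le\log\nu+\xi-\sum_j\log\beta_j,\qquad\text{and}\qquad|\log R|\le\xi-\log\alpha-\log\beta_1\ \text{ if }\nu=1.\tag{8}$$

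All error terms vanish in mean. First, $\xi\le\|z\|^2/2$, and $\xi=0$ on an open cone containing $u$. Gaussian tail bounds give $\mathbb E_{tu}\xi\to0$ as $t\to\infty$, and so $\mathbb E_T\xi\to0$.

Second, write $u^\top z=TU+\varepsilon$ with $U$ uniform on $(0,1)$ and $\varepsilon$ standard normal. Then $\alpha\to1$ almost surely. For $T\ge2$, the interval $[u^\top z-T,\,u^\top z]$ contains $[\varepsilon-1,\varepsilon]$ or $[\varepsilon,\varepsilon+1]$, so $\alpha\ge\phi(|\varepsilon|+1)$. Dominated convergence gives $\mathbb E_T|\log\alpha|\to0$. The same argument, with $bT$ in place of $T$, applies to each $\beta_j$.

Since $\mathbb E_T\log W\le0$, the first assertion of Theorem 3 follows from (8). Under the assumptions of the second assertion, $\mathbb E_T|\log R|\to0$ and hence $\mathbb E_T\log W\to0$. Therefore
$$0\le\mathbb E_T(W-1-\log W)\le-\mathbb E_T\log W\to0.$$
The function $x-1-\log x$ is bounded away from zero outside any neighbourhood of $1$. Hence $W\to1$ and $WR\to1$ in probability. ∎

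## Appendix D. Monotone measures

For $x>0$, define $h_o(x)=\lim_{y\to\infty}E(x,y)$ and $h_r(x)=\lim_{y\to\infty}E(y,x)$. Apply Fatou's lemma along $\mu=(0,s)$ and $\mu=(s,0)$ as $s\to\infty$. Validity gives $\int_0^\infty h_i(x)\phi(x)\,\mathrm dx\le1$ for $i=o,r$.

On the positive quadrant, monotonicity implies
$$E\,e^{-D^2/2}\le\sqrt{2\pi}\,\{h_o(z_o)\phi(z_o)+h_r(z_r)\phi(z_r)\}.$$
Under $\mathbb P_T$ the density of $z_i$ is at most $1/(u_iT)$. Hence
$$\mathbb E_T\big(E\,e^{-D^2/2};\ z_o>0,\ z_r>0\big)\le\frac{\sqrt{2\pi}}T\Big(\frac1{u_o}+\frac1{u_r}\Big).$$
The probability of the quadrant tends to one, and $Q\sim\chi_1^2$ for every $T$. Theorem 4 follows from Markov's inequality. ∎

## Appendix E. Exponential families

We dominate $G_+$ by mixtures of likelihood ratios, in the spirit of Robbins (1970). Suprema run over $\Theta\cap[0,\infty)$ unless stated otherwise. Sample means lie almost surely in the interval $\mathcal X=\{x:I(x)<\infty\}$, on which $I$ is convex and continuous.

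Fix one study, with size $m$ and mean $y\in\mathcal X$, and put
$$v(\theta)=m\{\theta y-K(\theta)\},\qquad V=mI(y),\qquad g(\theta)=e^{v(\theta)-V}.$$
The function $g$ increases to $1$ on $[0,\hat\theta)$ and decreases afterwards, where $\hat\theta$ may be $0$ or $\infty$. If $y$ is below the upper end of the support, then $\hat\theta\in\Theta$ and $g$ tends to zero at the right end of $\Theta$. This is because $K\to\infty$ at a finite end, while $K'$ tends to the upper end of the support at an infinite one.

The other study has size $n$ and mean $x$. Put $\rho=n/m$ and
$$\ell(\theta)=n\{\theta x-K(\theta)\}=\rho\,v(\theta)+n\theta(x-y).\tag{9}$$
The family is stochastically increasing in its parameter. So if this study's true parameter is non-positive, then for each $\theta\ge0$ the process $e^{\ell(\theta)}$ is a supermartingale in $n$ that starts at one.

**Lemma 1.** *Let $F=\sup_\theta g(\theta)e^{\ell(\theta)}$. If the parameter generating $x$ is non-positive, then $\mathbb E(F;\,x\le y)\le1+\rho$ and $\mathbb E(F;\,x>y)\le1+\rho$.*

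*Proof.* By (9), $g\,e^{\ell}=e^{\rho V}g^{1+\rho}e^{n\theta(x-y)}$.

If $x\le y$, the last factor is non-increasing, so only $\theta\le\hat\theta$ matters. Write $g(\theta)^{1+\rho}=g(0)^{1+\rho}+(1+\rho)\int_0^\theta g^\rho g'$ and move the last factor inside the integral. This gives
$$F\le g(0)+(1+\rho)\int_0^{\hat\theta}e^{\ell(\eta)}g'(\eta)\,\mathrm d\eta.$$
The right side has expectation at most $g(0)+(1+\rho)\{1-g(0)\}\le1+\rho$.

If $x>y$, the last factor increases, so only $\theta\ge\hat\theta$ matters. Also $y$ is below the upper end of the support, so $g(\theta)^{1+\rho}=(1+\rho)\int_{\eta>\theta}g^\rho|g'|$. Therefore
$$F\le(1+\rho)\int_{\eta>\hat\theta}e^{\ell(\eta)}|g'(\eta)|\,\mathrm d\eta,$$
which has expectation at most $1+\rho$. ∎

Lemma 1 is weak when $n$ is much larger than $m$. The next lemma covers that case with a mixing measure that does not depend on $n$.

**Lemma 2.** *For all $n\ge m$ and $x\in\mathcal X$,*
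$$G_+\le1+3\int_0^{\hat\theta}e^{\ell(\eta)}\,\mathrm d\sqrt{g(\eta)}.\tag{10}$$

*Proof.* If $y\le0$, then $v\le0$ and $G_+\le1$. Suppose $y>0$. Since $\ell\le nI(x)$,
$$\log G_+\le H(x):=\sup_\theta\big[\min\{\ell(\theta),V\}+v(\theta)-V\big].$$
We bound $e^{H(x)}$ by the right side of (10). That side is non-decreasing in $x$. Also $H\le V$, and $H(y)=V$ by (9) because $\rho\ge1$. It therefore suffices to treat $x\le y$.

In that case $\ell$ and $v$ both decrease beyond $\hat\theta$, so we may restrict the supremum to $(0,\hat\theta)$. There $v$ is positive, increasing and concave, with $v(0)=0$. Thus $\theta/v(\theta)$ is non-decreasing, and (9) shows that $\ell/v$ is non-increasing.

Fix $\theta\in(0,\hat\theta)$ and write
$$v_0=v(\theta),\qquad j=V-v_0,\qquad h=\min\{\ell(\theta),V\},\qquad s=h-j.$$
We must show that the integral term in (10) is at least $e^s-1$, and we may assume $s>0$. Note that $j\ge0$ and $s\le v_0$.

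For $\eta\le\theta$ we have $\ell(\eta)\ge h\,v(\eta)/v_0$. Substituting $r=v(\eta)$ gives
$$3\int_0^\theta e^{\ell}\,\mathrm d\sqrt g\ \ge\ \frac32\int_0^{v_0}\exp\Big(\frac{hr}{v_0}+\frac{r-V}2\Big)\mathrm dr=\frac{3v_0}{2(s+j)+v_0}\Big\{e^{s+j/2}-e^{-(v_0+j)/2}\Big\}.$$
For fixed $s$ and $j$, both factors on the right increase in $v_0$. Replacing $v_0$ by $s$ gives the lower bound
$$\frac{3s}2\,e^{s/4}\,\frac{\sinh\omega}{\omega},\qquad\omega=\frac{3s+2j}4.$$
This increases in $j$. At $j=0$ it equals $e^s-e^{-s/2}\ge e^s-1$. ∎

**Proof of Theorem 5(a).** Let $x$ belong to a study with non-positive parameter, and condition on the other study. If $n\le m$, then $G_+\le F$ and Lemma 1 gives $\mathbb EG_+\le2(1+\rho)\le4$. If $n\ge m$, Lemma 2 gives $\mathbb EG_+\le1+3=4$. ∎

**Proof of Theorem 5(b).** Put $m=n_o$. If $\theta_r\le0$, condition on the original data. The right side of (10) is then a non-negative supermartingale in the replication size, with initial value at most $4$. Optional stopping gives $\mathbb EG_+\le4$.

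Now let $\theta_o\le0$. Write $x=\bar x_o$, and let $y_n$ be the mean of the first $n$ terms of an infinite replication sequence independent of $x$. Since $\theta y_n-K(\theta)-I(y_n)\le0$, the statistic at any size $n\ge m$ satisfies $G_+\le F_{y_n}(x)$, where
$$F_y(x)=\sup_\theta e^{m\{\theta x-K(\theta)\}+m\{\theta y-K(\theta)-I(y)\}}=\exp\Big[m\Big\{2I\Big(\frac{x+y}2\Big)-I(y)\Big\}\Big].$$
It suffices to prove $\mathbb E\sup_{n\ge m}F_{y_n}(x)\le5$. This supremum is non-decreasing in $x$, so we may take $\theta_o=0$.

By convexity of $I$, the map $y\mapsto F_y(x)$ is non-decreasing for $y\le x$ and non-increasing for $y\ge x$. Let $y_-$ and $y_+$ be the infimum and supremum of $y_n$ over $n\ge m$. Almost surely each is attained or equals $\lim y_n=K'(\theta_r)$, so both lie in $\mathcal X$. Then
$$\sup_{n\ge m}F_{y_n}(x)\le F_{y_-}(x)\mathbf 1_{\{x<y_-\}}+F_{y_+}(x)\mathbf 1_{\{x>y_+\}}+e^{mI(x)}\mathbf 1_{\{y_-\le x\le y_+\}}.$$
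By Lemma 1 with $\rho=1$, the first two terms each have expectation at most $2$.

For the third, fix $x$ and any $\theta\in\Theta$ such that
$$\kappa=(\theta-\theta_r)x-K(\theta)+K(\theta_r)>0.$$
By convexity of $K$, the numbers $\theta-\theta_r$ and $x-K'(\theta_r)$ are non-zero and have the same sign. So on the event $y_-\le x\le y_+$, some $n\ge m$ satisfies $(\theta-\theta_r)(y_n-x)\ge0$. At that time the likelihood ratio of $\theta$ to $\theta_r$ is at least $e^{m\kappa}$. By Ville's inequality this has probability at most $e^{-m\kappa}$, a bound that is trivial for $\kappa\le0$.

Optimising over $\theta\ge0$ gives
$$e^{mI(x)}\Pr(y_-\le x\le y_+\mid x)\le e^{m\{\theta_rx-K(\theta_r)\}}.$$
The right side has expectation one under $\theta_o=0$. The three terms therefore contribute at most $5$. ∎

**Proof of Theorem 5(c).** For $i=o,r$, let $L_i=\exp[n_i\{\theta\bar x_i-K(\theta)\}]$ and $R_i=n_iI(\bar x_i)-\log L_i\ge0$. Then
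$$G_+\ge\frac{L_oL_r}{\max(L_oe^{R_o},\,L_re^{R_r})}\ge\min(L_o,L_r)\,e^{-\max(R_o,R_r)}.$$
A change of measure gives
$$\mathbb E_{\theta,\theta}\frac E{\min(L_o,L_r)}\le\mathbb E_{0,\theta}E+\mathbb E_{\theta,0}E\le2.$$

Each $R_i$ is at most $n_i$ times the Cramér transform of $P_\theta$ evaluated at $\bar x_i$. Chernoff's bound, applied on both sides of the mean, yields $\Pr(R_i>s)\le2e^{-s}$. Hence
$$\mathbb E\max(R_o,R_r)\le\int_0^\infty\min(1,4e^{-s})\,\mathrm ds=1+2\log2.$$
Jensen's inequality now gives $\mathbb E_{\theta,\theta}\log(E/G_+)\le\log2+1+2\log2$. ∎
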